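\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,url}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On the sign changes of $\psi(x)-x$: a real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11N05}
\keywords{Prime number theorem; sign changes; Riemann zeta-function;
variation-diminishing operators.}

\begin{abstract}
We give a short proof that the number $V(T)$ of sign changes of
$\psi(x)-x$ up to $T$ satisfies
\[
\liminf_{T\to\infty}\frac{V(T)}{\log T}\geq\frac{\gamma_0}{\pi}+\frac1{50},
\]
where $\frac12+i\gamma_0$ is the first zero of the Riemann zeta-function.
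This contains the theorem of Grze\'skowiak, Kaczorowski, Pa\'nkowski and
Radziejewski, in which the last term is $\frac1{60}$. The proof makes no
use of $k$-functions, and its numerical part consists of two small tables
that can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Put $\psi(x)=\sum_{n\le x}\Lambda(n)$. We say that a real function has at
least $r$ sign changes in an interval if it takes non-zero values of
alternating signs at some $r+1$ successive points of that interval. We write
$V(T)$ for the number of sign changes of $\psi(x)-x$ in $[1,T]$, and
$\gamma_0=14.13\ldots$ for the least positive ordinate of a zero of
$\zeta(s)$. Our aim is a simple proof of the following estimate.

\begin{thm}\label{thm:main}
Unconditionally,
\[
\kappa_0:=\liminf_{T\to\infty}\frac{V(T)}{\log T}
\geq\frac{\gamma_0}{\pi}+\frac1{50}.
\]
\end{thm}

The constant $\gamma_0/\pi$ first appeared in the work of
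G.~P\'olya~\cite{Polya}, as a lower bound for the corresponding upper limit.
A.~E.~Ingham~\cite{Ingham} gave a conditional proof that $\kappa_0>0$.
J.~Kaczorowski removed the condition~\cite{K84}, reached
$\kappa_0\ge\gamma_0/\pi$ in~\cite{K85}, and showed in~\cite{K91} that this
inequality is strict, by connecting the excess with the density of complex
zeros of a $k$-function. Along the same lines T.~Morrill, D.~Platt and
T.~Trudgian~\cite{MPT} obtained an excess of $1.867\cdot10^{-30}$, and
M.~Grze\'skowiak, J.~Kaczorowski, \L.~Pa\'nkowski and
M.~Radziejewski~\cite{GKPR} raised it to $\frac1{60}$. The last proof is
computer-assisted. It involves a contour cut into $12000$ pieces, about
$10^4$ zeros of $\zeta(s)$, a lattice reduction in dimension $21$ with
coefficients up to $10^{300}$, and the numerical evaluation of a
$21$-dimensional volume.

As in~\cite{GKPR}, the problem lies in the case when the Riemann Hypothesis
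(RH) holds. The other case is covered by an older result.

\begin{thm}[{\cite[Theorem 2]{K85}}]\label{thm:K}
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.
Let $\gamma^*$ be the least positive ordinate of a zero with real part
$\Theta$, or $\gamma^*=\infty$ if there is no such zero. Then
$\kappa_0\ge\gamma^*/\pi$.
\end{thm}

From here until the end of Section~\ref{sec:measure} we assume RH. Let
$\rho_n=\frac12+i\gamma_n$, $0<\gamma_0\le\gamma_1\le\dotsb$, be the zeros in
the upper half-plane, repeated according to multiplicity. We count sign
changes directly on the real line, in two steps.
\begin{itemize}
\item[$(i)$] Repeated averaging, which creates no sign changes, turns the
error term at $x=e^t$ into a sum of six sine waves and a small remainder,
cf.\ Lemma~\ref{lem:smooth}. The amplitudes are
\[
b_n=\frac{|\rho_0|}{|\rho_n|}
\exp\Bigl(-\frac{\gamma_n^2-\gamma_0^2}{800}\Bigr).
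\]
\item[$(ii)$] We sample this function at two points under each arch of the
first wave. At least one of the two values has the sign of the arch, which
accounts for $\gamma_0/\pi$. If both samples adjacent to a zero of the first
wave have the wrong sign, we gain two more sign changes.
\end{itemize}
The gain occurs whenever the phases of the other five waves lie in the
intersection of two balls. To describe it, define
$\bs\theta,\bs\alpha\in\R^5$ and a Euclidean norm on $\R^5$ by
\[
\theta_n=\frac{\gamma_n}{\gamma_0},\qquad
\alpha_n=\frac\pi4(2-\theta_n),\qquad
\|\bs\varphi\|^2=\sum_{n=1}^5b_n\varphi_n^2,
\]
and consider the lens
\[
A(r)=\{\bs\varphi\in\R^5:\|\bs\varphi-\bs\alpha\|\le r,\
\|\bs\varphi+\bs\alpha\|\le r\}.
\]
Put $A=A(0.8581)$ and $A'=A(0.788)$. For $\bs y\in\R^5$ let
\[
\mathcal K(\bs y)=\{k\in\Z:\bs y+2\pi k\bs\theta\in A+2\pi\Z^5\},
\]
and let
\[
\delta=\inf_{\bs y\in\R^5}\ \liminf_{M\to\infty}
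\frac{\#(\mathcal K(\bs y)\cap[1,M])}{M}.
\]

\begin{prop}\label{prop:signs}
Under RH we have $\kappa_0\ge(1+2\delta)\gamma_0/\pi$.
\end{prop}

If $\gamma_0,\dots,\gamma_5$ were known to be linearly independent over
$\mathbb Q$, we would have $\delta=(2\pi)^{-5}\vol(A)$. Five explicit
integers suffice to prove almost as much.

\begin{prop}\label{prop:density}
We have $\delta\ge(2\pi)^{-5}\vol(A')$.
\end{prop}

The volume of a lens is the integral of a polynomial in one variable, so no
numerical integration is needed.

Several of the tools are borrowed. Repeated averaging was applied to this
problem by Kaczorowski~\cite{K84,K85}, and the passage from exponential
kernels to the Gaussian belongs to the classical theory of
variation-diminishing operators, cf.~\cite{Schoenberg}. Locating a value of
given sign by a short average of the explicit formula is also a known device,
cf.~\cite{Ingham,MV}. Proposition~\ref{prop:density} is a five-dimensional
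instance of the tiling method of~\cite[Theorem 3]{GKPR}. We take that idea
from there, but prove what we need directly, by counting lattice points. The
new ingredient is the criterion in~$(ii)$. It replaces the search for complex
zeros, and it is the reason why so few frequencies are enough.

\section{A sufficient condition for additional sign changes}

This section contains the proof of Proposition~\ref{prop:signs}. We begin
with the numerical facts about the $b_n$. The ordinates are taken from the
standard tables~\cite{Odlyzko,Platt}, which also give $\gamma_{14}>65$,
$\gamma_{18}>75$ and $\gamma_{29}>100$. Each entry below is correct to within
one unit in its last place.
\[
\begin{array}{r|c|c|r||r|c|c}
n&\gamma_n&b_n&\multicolumn{1}{c||}{\alpha_n}&n&\gamma_n&b_n\\ \hline
0&14.1347&1.00000&        & 7&43.3271&0.04010\\
1&21.0220&0.49695& 0.40270& 8&48.0052&0.02122\\
2&25.0109&0.33206& 0.18106& 9&49.7738&0.01648\\
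3&30.4249&0.18759&-0.11977&10&52.9703&0.01027\\
4&32.9351&0.14205&-0.25925&11&56.4462&0.00599\\
5&37.5862&0.08261&-0.51769&12&59.3470&0.00375\\
6&40.9187&0.05472&        &13&60.8318&0.00292
\end{array}
\]

\begin{claim}\label{claim:b}
The following inequalities hold:
\begin{gather*}
1.241<\sum_{n=1}^5b_n<1.242,\qquad\|\bs\alpha\|<0.355,\qquad
(2\pi)^5\sqrt{b_1\dotsm b_5}<187,\\
\sum_{n\ge6}b_n<0.1643.
\end{gather*}
\end{claim}

\begin{proof}
By the table, the first three quantities are $1.2412\ldots$, $0.3547\ldots$
and $186.6\ldots$, and $b_6+\dots+b_{13}<0.1556$. Since $b_n$ is a decreasing
function of $\gamma_n$, we have $b_n<0.0015$ for $14\le n\le17$ and
$b_n<0.00022$ for $18\le n\le28$. For $n\ge29$ we have
\[
b_n|\rho_n|^2=|\rho_0||\rho_n|e^{-(\gamma_n^2-\gamma_0^2)/800}
<14.15\cdot100.01\cdot e^{-12.25}<0.007,
\]
because $|\frac12+i\gamma|e^{-\gamma^2/800}$ decreases for $\gamma\ge100$.
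Moreover $\sum_{n\ge0}|\rho_n|^{-2}=\sum_\rho\Re(1/\rho)=0.023\ldots$,
cf.~\cite[Chapter 12]{Davenport}. Hence
\[
\sum_{n\ge6}b_n<0.1556+4\cdot0.0015+11\cdot0.00022+0.007\cdot0.024<0.1643.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:smooth}
There are a function $g:[1,\infty)\to\R$ and real numbers
$\eta_0,\dots,\eta_5$ such that $g$ has at most $V(T)$ sign changes in
$[1,\log T]$ for every $T>e$, and
\begin{equation}\label{eq:g}
\Bigl|g(t)-\sum_{n=0}^5b_n\sin(\gamma_nt+\eta_n)\Bigr|<0.165
\end{equation}
for all sufficiently large $t$.
\end{lem}

\begin{proof}
For $a>0$ and a locally integrable $u:[1,\infty)\to\R$ put
\[
Ju(t)=ae^{-at}\int_1^te^{as}u(s)\,ds.
\]
If $Ju$ has alternating signs at $\tau_0<\dots<\tau_r$, then the integrals of
$e^{as}u(s)$ over $(1,\tau_0),(\tau_0,\tau_1),\dots,(\tau_{r-1},\tau_r)$ have
alternating signs, so $u$ has at least $r$ sign changes in $[1,\tau_r]$. Thus
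$J$ does not increase the number of sign changes in $[1,\log T]$.

Let $f(t)=e^{-t/2}(e^t-\psi(e^t))$. By the explicit
formula~\cite[Chapter 17]{Davenport},
\[
f(t)=\lim_{U\to\infty}\sum_{|\gamma|\le U}\frac{e^{i\gamma t}}{\rho}
+O(e^{-t/2})
\]
for $t\ge1$, unless $e^t$ is a prime power. Here $\rho=\frac12+i\gamma$ runs
over the non-trivial zeros, and the convergence is bounded on bounded
intervals. We may therefore apply $J$ term by term. It sends $e^{i\gamma t}$
to
\[
\frac{e^{i\gamma t}-e^{i\gamma}e^{a(1-t)}}{1+i\gamma/a},
\]
and it preserves the property of tending to $0$ as $t\to\infty$. Since
$\sum_\rho|\rho|^{-2}$ converges, induction gives, for fixed $a$ and $m\ge1$,
\[
J^mf(t)=\sum_\rho\frac{e^{i\gamma t}}{\rho(1+i\gamma/a)^m}+o(1)
=2\sum_{n\ge0}c_n\sin(\gamma_nt+\eta_n)+o(1),
\]
where $c_n=|\rho_n|^{-1}(1+\gamma_n^2/a^2)^{-m/2}$ and the real numbers
$\eta_n$ depend on $a$ and $m$.

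Take $a^2=400m$. Then $c_n\to|\rho_n|^{-1}e^{-\gamma_n^2/800}$ as
$m\to\infty$, and $c_n\le|\rho_n|^{-1}(1+\gamma_n^2/800)^{-1}$ for $m\ge2$.
By dominated convergence we can fix $m$ with
$\sum_{n\ge0}|c_n/c_0-b_n|<0.0005$. In view of the last inequality of
Claim~\ref{claim:b}, the function $g=J^mf/(2c_0)$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Put $h=\pi/(4\gamma_0)$ and $t_k=(k\pi-\eta_0)/\gamma_0$. Then
$t_{k+1}=t_k+4h$, and $\gamma_nh=\frac\pi2-\alpha_n$ for $1\le n\le5$. We
consider only those $k$ for which~\eqref{eq:g} holds on $[t_{k-1},\infty)$.

The $n$th wave in~\eqref{eq:g} contributes
\[
2b_n\cos(\gamma_nh)\sin(\gamma_n(t_k+2h)+\eta_n)
\]
to $g(t_k+h)+g(t_k+3h)$. For $n=0$ this equals $(-1)^k\sqrt2$. For the other
waves, the Cauchy--Schwarz inequality and Claim~\ref{claim:b} give
\[
\sum_{n=1}^5b_n|\cos(\gamma_nh)|\le\sum_{n=1}^5b_n|\alpha_n|
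\le\sqrt{1.242}\,\|\bs\alpha\|<0.4.
\]
As $2(0.4+0.165)<\sqrt2$, we can choose
\begin{equation}\label{eq:s}
s_k\in\{t_k+h,\ t_k+3h\}\quad\text{with}\quad(-1)^kg(s_k)>0.
\end{equation}
In particular $g$ has a sign change in each interval $[s_{k-1},s_k]$.

Now define $\bs\varphi(k)\in\R^5$ by
$\varphi_n(k)=\gamma_nt_k+\eta_n+(k+1)\pi$, and call $k$ \emph{good} if
$\bs\varphi(k)$ is congruent modulo $2\pi\Z^5$ to some $\bs\varphi\in A$. For
such $k$ we have
\begin{align*}
\sin(\gamma_0(t_k\pm h)+\eta_0)&=\pm(-1)^k/\sqrt2,\\
\sin(\gamma_n(t_k\pm h)+\eta_n)&=\pm(-1)^{k+1}\cos(\varphi_n\mp\alpha_n),
\qquad1\le n\le5.
\end{align*}
Using~\eqref{eq:g} and $\cos x\ge1-x^2/2$, we obtain for both choices of sign
\begin{align*}
\pm(-1)^{k+1}g(t_k\pm h)
&>\sum_{n=1}^5b_n-\frac12\|\bs\varphi\mp\bs\alpha\|^2-\frac1{\sqrt2}-0.165\\
&>1.241-0.3682-0.7072-0.165>0.
\end{align*}
So $g(t_k-h)$ has the sign $(-1)^k$ and $g(t_k+h)$ has the sign $(-1)^{k+1}$.
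By~\eqref{eq:s} this forces $s_{k-1}=t_k-3h$ and $s_k=t_k+3h$, and the signs
of $g$ alternate at
\[
s_{k-1}<t_k-h<t_k+h<s_k.
\]
Hence $g$ has at least three sign changes in $[s_{k-1},s_k]$ when $k$ is
good.

Let $K$ be the largest index with $s_K\le\log T$, so that
$K=(\gamma_0/\pi)\log T+O(1)$. We have shown that
\[
V(T)\ge K+2\,\#\{1\le k\le K:k\text{ is good}\}-O(1).
\]
Finally, $\bs\varphi(2l+j)\equiv\bs\varphi(j)+2\pi l\bs\theta$ modulo
$2\pi\Z^5$, so $2l+j$ is good exactly when $l\in\mathcal K(\bs\varphi(j))$.
Taking $j=0$ and $j=1$, we see that the good integers have lower density at
least $\delta$.
\end{proof}

\section{Diophantine approximation in dimension five}

Here we prove Proposition~\ref{prop:density}. The table below lists the
$\theta_n$, with errors less than $10^{-16}$, and five integers $q_n$. The
integers come from lattice reduction, but their origin plays no part in the
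proof.
\[
\begin{array}{c|c|r}
n&\theta_n&\multicolumn{1}{c}{q_n}\\ \hline
1&1.4872\,6200\,3892\,8900&62\,547\,800\,597\\
2&1.7694\,6189\,8222\,3954& 7\,474\,728\,458\\
3&2.1524\,9152\,8542\,4220& 2\,866\,654\,982\\
4&2.3300\,8150\,1938\,3682& 5\,090\,447\,505\\
5&2.6591\,3753\,4117\,8288&20\,059\,488\,663
\end{array}
\]
Let $w_{j,n}$ be $q_j\theta_n$ minus the integer nearest to it.

\begin{claim}\label{claim:w}
The matrix $(w_{j,n})$ is non-singular, and
$\sum_{j=1}^5|w_{j,n}|<\frac1{50}$ for each $n$.
\end{claim}

\begin{proof}
Twenty-five multiplications show that $10^4w_{j,n}$ differs by less than $1$
from the entry in row $j$ and column $n$ of
\[
\left(\begin{array}{rrrrr}
-129&  35&31&  -7&  2\\
   3&-104& 0& -19& 65\\
 -11& -16&89& -23& 21\\
 -21& -12&24&-112& 20\\
   1&  26& 3& -13&-56
\end{array}\right).
\]
In each row the modulus of the diagonal entry exceeds the sum of the other
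moduli by at least $13$. So $(w_{j,n})$ is strictly diagonally dominant, and
hence non-singular. In each column the moduli add up to at most $193$, and
$193+5<200$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
By Claim~\ref{claim:w} the vectors $\bs v_j=2\pi(w_{j,n})_{n=1}^5$ form a
basis of a lattice $\Gamma\subset\R^5$, whose fundamental cell satisfies
\[
P=\Bigl\{\sum_{j=1}^5u_j\bs v_j:|u_j|\le\tfrac12\Bigr\}
\subseteq\Bigl[-\frac\pi{50},\frac\pi{50}\Bigr]^5.
\]
Points of $P$ have norm at most $\frac\pi{50}\sqrt{1.242}<0.0701$, so
$A'+P\subseteq A$. It follows that
\begin{equation}\label{eq:count}
\#\bigl(\Gamma\cap(\bs z+A)\bigr)\ge\frac{\vol(A')}{\vol(P)}
\qquad\text{for every }\bs z\in\R^5.
\end{equation}
Indeed, each $\bs x\in\bs z+A'$ lies in a cell $\bs v+P$ with
$\bs v\in\Gamma$, and then $\bs v\in\bs x+P\subseteq\bs z+A$. So the cells
centred in $\bs z+A$ cover $\bs z+A'$.

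If $\bs\varphi\in A$, then $\|\bs\varphi\|\le0.8581$, whence
$|\varphi_n|\le0.8581/\sqrt{b_5}<3$. Thus $A\subset(-\pi,\pi)^5$. Also, by
the definition of the $\bs v_j$, for each $\bs v\in\Gamma$ we can choose an
integer $q(\bs v)$ with $\bs v\equiv2\pi q(\bs v)\bs\theta$ modulo
$2\pi\Z^5$.

Fix $\bs y\in\R^5$ and a large integer $L$, and let $Q=[0,2\pi L]^5$. For
every integer $k$, the cube $Q$ contains at least $(L-1)^5$ of the pairwise
disjoint sets
\[
A-\bs y-2\pi k\bs\theta+2\pi\bs m,\qquad\bs m\in\Z^5.
\]
If $\bs v\in\Gamma$ lies in one of them, then
$k+q(\bs v)\in\mathcal K(\bs y)$. By~\eqref{eq:count}, the number of pairs
$(k,\bs v)$ with
\[
1\le k\le M,\qquad\bs v\in\Gamma\cap Q,\qquad k+q(\bs v)\in\mathcal K(\bs y)
\]
is therefore at least $M(L-1)^5\vol(A')/\vol(P)$. On the other hand, a given
$\bs v$ occurs in at most $\#(\mathcal K(\bs y)\cap[1,M])+|q(\bs v)|$ of
these pairs. Consequently
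\[
\liminf_{M\to\infty}\frac{\#(\mathcal K(\bs y)\cap[1,M])}{M}
\ge\frac{(L-1)^5\vol(A')}{\#(\Gamma\cap Q)\vol(P)}.
\]
The denominator on the right is asymptotic to $(2\pi L)^5$, and we finish by
letting $L\to\infty$.
\end{proof}

\section{The measure of the lens}\label{sec:measure}

It remains to evaluate the bound in Proposition~\ref{prop:density}.

\begin{lem}\label{lem:volume}
We have $(2\pi)^{-5}\vol(A')>0.00224$.
\end{lem}

\begin{proof}
In the coordinates $\sqrt{b_n}\,\varphi_n$, the set $A'$ is the intersection
of two ordinary balls of radius $r=0.788$ whose centres are $2\|\bs\alpha\|$
apart. It consists of two congruent caps. A four-dimensional ball of radius
$s$ has volume $\pi^2s^4/2$, so with $d=0.355>\|\bs\alpha\|$ we get
\begin{align*}
\sqrt{b_1\dotsm b_5}\,\vol(A')&\ge\pi^2\int_d^r(r^2-u^2)^2\,du\\
&=\frac{\pi^2}{15}(r-d)^3(8r^2+9rd+3d^2)>0.419.
\end{align*}
By Claim~\ref{claim:b}, $(2\pi)^{-5}\vol(A')>0.419/187>0.00224$.
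\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose first that RH fails, so that $\Theta>\frac12$. The only zero with
ordinate in $(0,21]$ is $\frac12+i\gamma_0$. Hence $\gamma^*>21$, and
Theorem~\ref{thm:K} gives $\kappa_0\ge21/\pi>\gamma_0/\pi+2$.

If RH holds, then $\delta>0.00224$ by Proposition~\ref{prop:density} and
Lemma~\ref{lem:volume}. Since $2\gamma_0/\pi>8.99$,
Proposition~\ref{prop:signs} yields
\[
\kappa_0\ge\frac{\gamma_0}{\pi}+8.99\cdot0.00224
>\frac{\gamma_0}{\pi}+\frac1{50}.
\]
This proves the theorem in both cases.\qed

\end{document}
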